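\documentclass[acmsmall,nonacm]{acmart}

\usepackage{enumitem}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{One Potential for Individually Stable Dynamics under Single-Peaked Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the dynamics of individual stability, agents move one at a time to coalitions that they prefer and whose members do not object. Brandt, Bullinger, and Wilczynski proved that, for $n$ agents with strict and naturally single-peaked preferences, this process stops after $\mathcal O(n^3)$ steps in anonymous hedonic games. From this, they derived a bound of $\mathcal O(n^5)$ steps for hedonic diversity games, when agents start alone and never join a coalition consisting only of their own type. Their proofs rely on history-dependent potentials and on a reduction in several stages.

We give short, self-contained proofs of both theorems. Once utilities are suitably scaled, every deviation increases the social welfare minus $n$ times the number of pairs of agents who share a coalition. No reduction is needed, and the bound for hedonic diversity games improves to $\mathcal O(n^3)$. A weighted form of the same potential yields convergence in anonymous hedonic games with weak single-peaked preferences. There, we show that $2^{\Omega(\sqrt n)}$ steps are possible, which answers a question of the same authors.
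\end{abstract}

\maketitle

\section{Introduction}

Groups often form without anybody being in charge: people leave one team for another whenever they like it better and the new team is willing to take them. Hedonic games \citep{DrGr80} model such situations, and a partition of the agents that admits no move of this kind is called \emph{individually stable}. Whether uncoordinated agents arrive at such a partition is a separate matter from whether one exists. The obstacle is that a move may harm the agents who are left behind, so that the process can run in circles.

We consider two classes of games. In anonymous hedonic games (AHGs), agents rank coalitions by size, and \citet{BoJa02} found individually stable partitions under single-peaked preferences. In hedonic diversity games (HDGs), due to \citet{BEI19}, agents come in two colors and rank coalitions by the proportion of these colors. \citet{BoEl20} showed that every HDG has an individually stable partition, and asked for both classes whether the dynamics converges in polynomially many steps.

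The work closest to ours is that of \citet{BBW23}.\footnote{The numbers of their statements refer to the arXiv version.} Their central positive result (Theorem~4.4) is that the dynamics in HDGs stops after $\mathcal O(n^5)$ steps if preferences are strict and naturally single-peaked, all agents start alone, and deviations obey a rule called solitary homogeneity. They also show that cycles appear when any one of these four assumptions is dropped. The convergence proof has two layers. The first is a bound of $\mathcal O(n^3)$ for AHGs with strict and naturally single-peaked preferences (Theorem~3.5). It attaches history-dependent values to agents and coalitions, updates them according to six cases, and maintains five invariants. The second layer rewrites an execution in an HDG several times, simulates the result in an AHG with quadratically many agents, and then reopens the analysis of the first layer.

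We are not aware of another proof of either theorem. Later work on dynamics concerns other models, such as coalitions constrained by a graph \citep{FGIM24} and cardinal hedonic games \citep{ZeBu25}. \citet{AHL+26} simplify several equilibrium existence proofs with an entropy potential. Their agents maximize or minimize the share of their own type and do not have individual peaks.

Our proof rests on a choice of scale. Single-peaked preferences can be represented by utilities that climb towards the peak in steps of height $n$, the same for all agents. A coalition only admits a newcomer if all its members are still climbing, so each of them gains exactly $n$. An abandoned agent loses at most $n$. If we charge $n$ for every pair of agents in a common coalition, then the gains pay for the new pairs, and the dissolved pairs cover the losses. What remains is the improvement of the deviator. This leads to the following results.
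\begin{itemize}
\item In AHGs with strict and naturally single-peaked preferences, the dynamics stops after $\mathcal O(n^3)$ steps from every initial partition (Theorem~\ref{thm:strict}).
\item In HDGs, the four assumptions above give convergence in $\mathcal O(n^3)$ steps (Theorem~\ref{thm:hdg}). The proof uses only Lemmas~\ref{lem:potential} and~\ref{lem:scale}.
\item In AHGs with weak and naturally single-peaked preferences, steps of varying height prove convergence (Theorem~\ref{thm:weak}), which is Theorem~3.4 of \citet{BBW23}. They left the running time open, and we show that it is not polynomial (Proposition~\ref{prop:slow}).
\end{itemize}

Several ingredients come from earlier work. Social welfare serves as a potential for symmetric additively separable games in \citet{BoJa02}, and the term that we subtract from it has the form introduced by \citet{Rose73}. \citet{BBW23} already count pairs in an auxiliary potential, and their agent values also follow the coalition size below the peak. The description of the coalitions that can arise in an HDG (Claim~\ref{cl:stars}) is theirs as well, and we include a proof. Our contribution is the common scale, which yields one potential that depends only on the current partition and applies directly to both classes.

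\section{Preliminaries and Model}

We write $[k]=\{1,\dots,k\}$. There is a set $N$ of $n$ agents, whose nonempty subsets are called \emph{coalitions}. For a partition $\pi$ of $N$, the coalition of agent $i$ is $\pi(i)$. In the \emph{singleton partition}, every agent is alone.

\subsection{Classes of Hedonic Games}

A \emph{hedonic game} gives each agent $i$ a weak order $\succsim_i$ over the coalitions that contain her, with strict part $\succ_i$ and indifference $\sim_i$.
\begin{itemize}
\item In an \emph{anonymous hedonic game (AHG)}, $\succsim_i$ is induced by a weak order over the sizes $1,\dots,n$.
\item In a \emph{hedonic diversity game (HDG)}, every agent is red or blue, and $\succsim_i$ is induced by a weak order over the possible fractions of red agents in a coalition.
\end{itemize}
We use the symbol $\succsim_i$ for the order over numbers, too. It is \emph{strict} if no two distinct numbers are tied. It is \emph{naturally single-peaked}, or \emph{single-peaked} for short, if
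\begin{equation}\label{eq:sp}
x\succ_i y \ \text{ implies }\ y\succsim_i z \qquad\text{whenever } x<y<z \text{ or } x>y>z.
\end{equation}
A strict single-peaked order improves up to its best alternative, the \emph{peak}, and worsens from there on. In particular, its worst alternative is the smallest or the largest one.

\subsection{Dynamics of Individually Stable Deviations}

In a \emph{deviation}, one agent leaves her coalition and either enters another one or stays alone. Her former partners are \emph{abandoned} and her new partners are \emph{joined}. It is an \emph{IS deviation} if the deviator is strictly better off and every joined agent is weakly better off. A partition without IS deviations is \emph{individually stable (IS)}. The dynamics performs IS deviations in an arbitrary order for as long as there are any. It \emph{converges} if every such sequence is finite.

All our upper bounds use the same function. Given a \emph{score} $u_i(C)\in\mathbb R$ for every agent $i$ and coalition $C\ni i$, and \emph{step heights} $w_0,\dots,w_{n-1}>0$, let
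\[
\Lambda(\pi)=\sum_{i\in N}u_i(\pi(i))-\sum_{C\in\pi}\ \sum_{s=0}^{|C|-1}s\,w_s .
\]
If all step heights equal $n$, then the subtracted term is $n\sum_{C\in\pi}\binom{|C|}{2}$.

\begin{lemma}\label{lem:potential}
A deviation with $a\ge0$ abandoned and $b\ge0$ joined agents strictly increases $\Lambda$ if
\begin{enumerate}[label=\textup{(\roman*)}]
\item the score of the deviator strictly increases,
\item the score of every joined agent increases by $w_b$, and
\item the score of every abandoned agent decreases by at most $w_a$.
\end{enumerate}
If all step heights equal $n$ and all scores lie in $\{0,1,\dots,n^2\}$, then a sequence of such deviations has length at most $\frac32n^3$.
\end{lemma}

\begin{proof}
One coalition grows from size $b$ to $b+1$ and another shrinks from size $a+1$ to $a$. Hence, the subtracted term changes by $bw_b-aw_a$. By (i)--(iii), the sum of the scores changes by strictly more than $bw_b-aw_a$. Under the additional assumptions, $\Lambda$ is an integer between $-n\binom n2$ and $n^3$.
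\end{proof}

\section{Anonymous Hedonic Games}

We begin by putting all agents on a common scale.

\begin{lemma}\label{lem:scale}
Let $\succ$ be a strict single-peaked order over numbers $x_1<\dots<x_m$, where $m\le n$. There are scores $u(x_1),\dots,u(x_m)\in[n^2]$ such that better alternatives have higher scores, $u(x_1)=n$, and, for all $t<m$,
\begin{equation}\label{eq:step}
u(x_{t+1})-u(x_t)\le n,\quad\text{with equality if } x_{t+1}\succ x_t.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_p$ be the peak, and give $x_1\prec\dots\prec x_p$ the scores $n,2n,\dots,pn$. At most $n-1$ alternatives remain, all worse than $x_p$. Each of the open intervals $(0,n),(n,2n),\dots,((p-1)n,pn)$ contains $n-1$ integers, so there is room to insert these alternatives in order of preference. The difference in \eqref{eq:step} is $n$ for $t<p$. For $t\ge p$, we have $x_t\succ x_{t+1}$ and the difference is negative.
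\end{proof}

The bound for strict preferences follows at once.

\begin{theorem}\label{thm:strict}
In an AHG with strict and naturally single-peaked preferences, the dynamics reaches an IS partition after at most $\frac32n^3$ steps, whatever the initial partition.
\end{theorem}

\begin{proof}
Let all step heights be $n$, and let every agent score the sizes $1,\dots,n$ as in Lemma~\ref{lem:scale}. We check the conditions of Lemma~\ref{lem:potential} for an IS deviation. The deviator improves, which gives (i). The joined agents consent and have strict preferences, so they prefer $b+1$ to $b$, and the equality in \eqref{eq:step} gives (ii). The inequality in \eqref{eq:step} gives (iii).
\end{proof}

The rest of this section treats weak preferences and is not needed for HDGs. An agent may now admit a newcomer out of indifference, and condition (ii) asks her score to rise nonetheless. We make room for this by letting the step heights shrink.

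\begin{theorem}\label{thm:weak}
In an AHG with naturally single-peaked preferences, possibly with ties, the dynamics converges from every initial partition.
\end{theorem}

\begin{proof}
We construct scores for sizes, together with step heights, such that for every agent $i$,
\begin{equation}\label{eq:weak}
s\succ_i t\ \Rightarrow\ u_i(s)>u_i(t)
\qquad\text{and}\qquad
s+1\succsim_i s\ \Rightarrow\ u_i(s+1)=u_i(s)+w_s.
\end{equation}
Then $u_i(s+1)-u_i(s)$ is either $w_s$ or negative, and every IS deviation satisfies (i)--(iii). By Lemma~\ref{lem:potential}, no partition occurs twice.

Set $w_0=1$ and $u_i(1)=0$ for all $i$. Suppose that \eqref{eq:weak} holds for the sizes in $[s]$. Choose $w_s>0$ smaller than every positive difference between two scores defined so far, and consider an agent $i$.
\begin{itemize}
\item If $s+1\succ_i s$, set $u_i(s+1)=u_i(s)+w_s$. Repeated use of \eqref{eq:sp} gives $s\succsim_i s-1\succsim_i\dots\succsim_i1$, and so $u_i(1)<\dots<u_i(s+1)$. The new size is the best one and has the highest score.
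\item If $s+1\sim_i s$, set $u_i(s+1)=u_i(s)+w_s$. By the choice of $w_s$, every earlier score above $u_i(s)$ is also above $u_i(s+1)$. Every score below $u_i(s)$ is also below $u_i(s+1)$.
\item If $s\succ_i s+1$, place $u_i(s+1)$ above the scores of the sizes in $[s]$ that are worse than $s+1$, and below the scores of those that are better. This is possible by transitivity and \eqref{eq:weak}.
\end{itemize}
In each case, \eqref{eq:weak} extends to $[s+1]$.
\end{proof}

This proof gives no polynomial bound, and in fact none exists.

\begin{proposition}\label{prop:slow}
In AHGs with weak and naturally single-peaked preferences, the dynamics can take $2^{\Omega(\sqrt n)}$ steps, even from the singleton partition.
\end{proposition}

\begin{proof}
There are $L$ levels. Level $k$ consists of an agent $y_k$, a set $A_k$ of $3k-2$ passive agents, and a set $B_k$ of $3k$ passive agents. Thus, $n=3L^2+2L$; for other values of $n$, add passive agents. Passive agents rank size $1$ last and are indifferent between all other sizes, so they never object to a newcomer. From best to worst, agent $y_k$ ranks the sizes as
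\[
3k,\ 3k+1,\ \dots,\ n,\ 3k-1,\ 3k-2,\ \dots,\ 1,
\]
where the only ties are $3j-1\sim 3j$ for $k<j\le L$. All these preferences satisfy \eqref{eq:sp}.

Call level $k$ \emph{ready} if $A_k\cup\{y_k\}$ and $B_k$ are coalitions of the current partition, and \emph{at rest} if $A_k$ and $B_k\cup\{y_k\}$ are. We prove the following by downward induction on $k$: if level $k$ is ready and all higher levels are at rest, then some sequence of at least $2^{L-k}$ IS deviations within levels $k,\dots,L$ puts all these levels at rest.

Let $y_k$ join $A_L,A_{L-1},\dots,A_{k+1}$ and finally $B_k$; for $k=L$, she only joins $B_L$. Her first move is improving because it leads from size $3k-1$ to a size above $3k$. When she arrives at $A_j$, this coalition has size $3j-1$. Now $y_j$ joins and attains her peak $3j$, to which $y_k$ consents by indifference. Next, $y_k$ moves on. This is improving because her new size lies between $3k$ and $3j-2$. Level $j$ is then ready and all higher levels are at rest, so we insert the sequence for level $j$ before continuing. Altogether, there are at least $1+\sum_{j=k+1}^L2^{L-j}=2^{L-k}$ deviations.

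Finally, every agent ranks size $1$ last. Starting from the singleton partition, we can therefore assemble all sets $A_k$ and $B_k$, let $y_1$ join $A_1$, and let $y_k$ join $B_k$ for $k\ge2$. At least $2^{L-1}$ IS deviations can follow.
\end{proof}

\section{Hedonic Diversity Games}

Following \citet{BBW23}, a deviation satisfies \emph{solitary homogeneity} if the deviator ends up alone or in a coalition containing both colors. An agent who wants to join a coalition entirely of her own color does equally well by staying alone. Therefore, the dynamics restricted to these deviations can only stop at an IS partition.

\begin{theorem}\label{thm:hdg}
In an HDG with strict and naturally single-peaked preferences, the dynamics of IS deviations satisfying solitary homogeneity leads from the singleton partition to an IS partition in at most $\frac32n^3$ steps.
\end{theorem}

\begin{proof}
We may assume that both colors occur, since otherwise nobody can improve. The \emph{share} of an agent in a coalition is the fraction of its members, herself included, who have her color. Passing from red fractions to shares merely reflects the axis of the blue agents, so preferences over shares are strict and single-peaked.

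Call a coalition a \emph{star} if some member is the only one of her color in it. In a star of size at least $3$, this member is unique, and we call her the \emph{center}. Smaller stars have no center.

\begin{claim}\label{cl:stars}
Throughout the dynamics, all coalitions are stars, and the center $c$ of a coalition of size $s\ge3$ satisfies $\frac1s\succ_c\frac1{s-1}$. Moreover, every deviator has a share of at least $\frac12$ before and after her move.
\end{claim}

\begin{proof}
\renewcommand\qedsymbol{$\vartriangleleft$}
The first sentence is true for the singleton partition. Suppose that it is true before a deviation of agent $d$. Then \eqref{eq:sp} shows that
\begin{equation}\label{eq:center}
\text{a center with share $\tfrac1s$ strictly prefers it to every share of at least $\tfrac1{s-1}$.}
\end{equation}

If $d$ ends up alone, her new share is $1$. If she joins $b\ge1$ agents, then exactly one of them, say $c$, differs from her in color. For $b=1$, this is solitary homogeneity. For $b=2$, it holds because the two agents form a star. For $b\ge3$, the center would otherwise get the share $\frac2{b+1}\ge\frac1{b-1}$, and she would object by \eqref{eq:center}. So the new coalition is a star in which $d$ has share $\frac b{b+1}\ge\frac12$. If $b\ge2$, its center is $c$, whose consent means that $\frac1{b+1}\succ_c\frac1b$.

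As $d$ improves by moving to a share of at least $\frac12$, she was not a center, again by \eqref{eq:center}. Hence, her old share was at least $\frac12$, and the abandoned agents, if any, form a star. If this star has size $a\ge3$, then it keeps its center $c'$, and $\frac1{a+1}\succ_{c'}\frac1a$ implies $\frac1a\succ_{c'}\frac1{a-1}$ by \eqref{eq:sp} and strictness.
\end{proof}

It therefore suffices to score the shares that occur in stars. Fix an agent $i$ and let $k\le n-1$ be the number of agents of her color. Apply Lemma~\ref{lem:scale} to her preferences over the $k+1$ shares
\begin{equation}\label{eq:axis}
\tfrac12<\tfrac23<\dots<\tfrac k{k+1}<1 .
\end{equation}
In particular, $u_i(\frac12)=n$. If $\frac12\succ_i1$, then $1$ is the worst share in \eqref{eq:axis}, and we lower its score to $u_i(1)=0$. This preserves the order of the scores. The remaining shares are those of centers. For them, set $u_i(\frac1s)=(s-1)n$, a formula that also holds for $s=2$. All scores lie in $\{0,1,\dots,n^2\}$.

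Let $C\subset C'$ be stars of sizes $s$ and $s+1$, and let $i\in C$ have share $x$ in $C$ and share $x'$ in $C'$. We show that $x\ne x'$ and
\begin{equation}\label{eq:hdgstep}
u_i(x')-u_i(x)\le n,\quad\text{with equality if } x'\succ_i x.
\end{equation}
If $s=1$, then $(x,x')=(1,\frac12)$. The difference is $n$ if $\frac12\succ_i1$, and negative otherwise. If $s\ge2$, then $C$ contains both colors, and thus the center of $C'$. If $i$ is this center, then $(x,x')=(\frac1s,\frac1{s+1})$ and the difference is $n$. Otherwise, $(x,x')=(\frac{s-1}s,\frac s{s+1})$ and \eqref{eq:step} applies.

Now let all step heights be $n$. By Claim~\ref{cl:stars}, every deviator moves between two shares in \eqref{eq:axis}, so her score strictly increases. The joined agents consent and have strict preferences, so each of them gains exactly $n$ by \eqref{eq:hdgstep}. Each abandoned agent loses at most $n$, also by \eqref{eq:hdgstep}. Lemma~\ref{lem:potential} completes the proof.
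\end{proof}

\section{Conclusion}

The convergence theorems of \citet{BBW23} for AHGs and HDGs have a common explanation: on the right scale, no abandoned agent loses more than a consenting agent would gain from the reverse change in size. Table~\ref{tab:results} compares the resulting bounds.

\begin{table}[h]
\caption{Worst-case number of IS deviations under naturally single-peaked preferences.}
\label{tab:results}
\centering\small
\begin{tabular}{llll}
\toprule
Class & Assumptions & \citet{BBW23} & This paper\\
\midrule
AHGs & strict & $\mathcal O(n^3)$ & $\mathcal O(n^3)$ (Theorem~\ref{thm:strict})\\
\midrule
AHGs & ties allowed & finite & finite (Theorem~\ref{thm:weak})\\
 & & & $2^{\Omega(\sqrt n)}$ (Proposition~\ref{prop:slow})\\
\midrule
HDGs & strict, singleton partition, & $\mathcal O(n^5)$ & $\mathcal O(n^3)$ (Theorem~\ref{thm:hdg})\\
 & solitary homogeneity & & \\
\bottomrule
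\end{tabular}
\end{table}

We do not know whether the cubic bounds are tight. One factor of $n$ serves only to fit the alternatives beyond the peak into the gaps in Lemma~\ref{lem:scale}, and it would be interesting to decide whether $\mathcal O(n^2)$ steps always suffice.

\end{document}
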